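\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,textwidth=425pt,textheight=650pt]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\uG}{\underline{G}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\la}{\langle}
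\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}

\title{Mapping degree and discrete series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that a real reductive group without a compact Cartan
subgroup has no discrete series. It rests on the degree of a proper map and on
Euclidean Fourier inversion. Characters, orbital integrals, asymptotics of
matrix coefficients and Harish-Chandra modules are not used.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be an open subgroup of $\uG(\R)$, where $\uG$ is a connected reductive
algebraic group over $\R$. An irreducible unitary representation of $G$ belongs
to the discrete series if it occurs as a subrepresentation of $L^2(G)$. The
subject of this article is the necessity half of Harish-Chandra's criterion for
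the existence of such representations.

\begin{theorem}[Harish-Chandra, {\cite[Theorem 13]{HC2}}]\label{thm HC}
If $G$ has a discrete series representation, then it has a compact Cartan
subgroup.
\end{theorem}

Before describing our proof, we recall what goes into the known ones.

\subsection{Earlier proofs}
The classical argument, see \cite{HC2} and \cite[Ch.~7]{W}, shows that the
$K$-finite matrix coefficients of a discrete series representation lie in the
Schwartz space and that their orbital integrals vanish for non-compact Cartan
subgroups. It ends with the limit formula of \cite{HC1}, extended to Schwartz
functions, which recovers $f(1)$ from the orbital integrals of $f$. The proof of
Atiyah and Schmid \cite{AS} relies on the theory of global characters. Hochs,
Song and Tang \cite[Sect.~6.4]{HST} deduce the theorem from an index formula and
the surjectivity of Dirac induction, without claiming that this deduction is
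independent of Harish-Chandra's result.

The most elementary proof known to us is that of Kr\"otz, Kuit, Opdam and
Schlichtkrull \cite{KKOS2}. They start from their theorem \cite{KKOS1} that the
infinitesimal characters of the discrete series lie in a lattice. With asymptotic
expansions, $\fn$-homology and Zuckerman's translation principle they produce a
discrete series representation with sufficiently generic infinitesimal character,
and conclude from its unitarity that the Cartan involution is inner on $\fg_\C$.

\subsection{The present approach}
We use a single property of discrete series representations, which they share
with all irreducible unitary representations: the Casimir element $\Omega$ acts
by a scalar. Theorem \ref{thm HC} is thereby reduced to the following statement,
which is usually obtained from the Plancherel theorem.

\begin{theorem}\label{thm Casimir}
If $G$ has no compact Cartan subgroup, then $\Omega$ has no non-zero
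eigenfunction in $L^2(G)$.
\end{theorem}

The argument has three steps. First, the hypothesis provides a parabolic subgroup
$P=LN$, where $L$ has non-compact center, for which the real
Grothendieck--Springer map
$$
K\times_{K\cap L}\fp\to\fg,\qquad [k,X]\mapsto\Ad(k)X,
$$
has non-zero degree, see Proposition \ref{prop degree}. The reason is that an
invertible real skew-symmetric matrix has positive determinant. Second, the
Fourier transform turns this fact into a formula for $f(1)$ in terms of integrals
of $f$ along $N$, see Proposition \ref{prop inversion}. It follows that the
bounded intertwining operators $L^2(G)\to L^2(G/N)$ separate points, see
Corollary \ref{cor separate}. Third, a commutator identity shows that $\Omega$
has no eigenvectors in $L^2(G/N)$, see Proposition \ref{prop virial}. Only
compactly supported functions are ever integrated over $N$, and this is why no
estimate for matrix coefficients is required.

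Several of the ingredients are classical. The passage from $G$ to $G/N$ is the
horospherical method of Gelfand and Graev \cite{GG}, and for complex groups
Proposition \ref{prop inversion} is essentially their inversion formula. In
general it is a variant of Harish-Chandra's limit formula \cite{HC1} combined
with parabolic descent, and the idea of proving such a formula by Fourier
analysis on $\fg$ is his. Over non-archimedean fields, Lapid and Shusterman
\cite{LS} have recently used the Grothendieck--Springer map to study the
Plancherel mass of the discrete series. The third step is the virial argument
from the theory of Schr\"odinger operators. What we have not found in the
literature is the proof of the inversion formula by a mapping degree, and its use
as a norm inequality on $C_c^\infty(G)$ to exclude discrete series.

\section{Notation}

For the structure theory recalled here we refer to \cite[Ch.~VII]{K}. Lie
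algebras are denoted by gothic letters, $\U(\fg)$ is the enveloping algebra of
$\fg_\C$, and $\fz(X)$ is the centralizer of $X$ in $\fg$. We write $r$ for the
action of an enveloping algebra by differentiation from the right.

We realize $G$ as a closed subgroup of $\mathrm{GL}(d,\R)$ which is stable under
transposition. Put $K=G\cap \mathrm{O}(d)$ and $\theta X=-X^{t}$, and let
$\fg=\fk\oplus\fs$ and $G=K\exp\fs$ be the Cartan decompositions. The form
$B(X,Y)=\tr(XY)$ is invariant and non-degenerate on $\fg$, and
$\Omega\in\U(\fg)$ is its Casimir element. As $\uG$ is connected and preserves
$B$, we have $\det\Ad(g)=1$ for all $g\in G$. With respect to the $K$-invariant
inner product $-B(X,\theta Y)$, the operator $\ad X$ is skew-symmetric for
$X\in\fk$ and symmetric for $X\in\fs$.

Let $H\in\fs$ with $B(H,H)=1$. It will be specified after Lemma
\ref{lemma choice}. Denote by $\fg_\alpha$ the eigenspace of $\ad H$ for
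$\alpha\in\R$ and set
$$
\fl=\fg_0,\qquad \fn=\bigoplus_{\alpha>0}\fg_\alpha,\qquad
\overline\fn=\theta\fn,\qquad \fp=\fl\oplus\fn .
$$
Then $B$ is non-degenerate on $\fl$, and $\fp$ is the $B$-orthogonal space of
$\fn$. With $L=Z_G(H)$ and $N=\exp\fn$ we obtain a parabolic subgroup $P=LN$. The
case $P=G$ is allowed. For $X\in\fl$ and $Y\in\fn$ we have
\begin{equation}\label{eq contract}
\lim_{t\to-\infty}\Ad(\exp tH)(X+Y)=X .
\end{equation}
The diffeomorphism $\exp:\fn\to N$ carries Lebesgue measure $dY$ to a Haar
measure $dn$. We normalize the invariant measure on $G/N$ by $dg=dn\,d(gN)$.

Finally, let $P=MAN$ be the Langlands decomposition. Thus $L=M\times A$,
$H\in\fa$ and $B(\fa,\fm)=0$. In $G=KMAN$ the $A$-component $a(g)$ of $g$ is
unique and depends continuously on $g$. Hence $\tau(gN):=B(H,\log a(g))$ is a
real function on $G/N$ which satisfies
\begin{equation}\label{eq tau}
\tau(g\exp(X)N)=\tau(gN)+B(H,X)\qquad(g\in G,\ X\in\fl).
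\end{equation}

\section{Detecting the absence of a compact Cartan subgroup by a mapping degree}

From here until the end of the proof of Theorem \ref{thm Casimir} we assume that
$G$ has no compact Cartan subgroup. We begin with a well-known fact.

\begin{lemma}\label{lemma choice}
There exists $X_0\in\fk$ such that $\fz(X_0)$ is abelian and
$\fz(X_0)\cap\fs\neq0$.
\end{lemma}

\begin{proof}
Let $\ft$ be maximal abelian in $\fk$. Its centralizer in $\fg$ is
$\theta$-stable, hence equal to $\ft\oplus\fb$ with $\fb\subset\fs$. It is
abelian, because $[\fb,\fb]\subset\ft$ and
$B([\fb,\fb],\ft)=B(\fb,[\fb,\ft])=0$. Choose $X_0\in\ft$ outside the kernels of
the non-zero weights of $\ft$ in $\fg_\C$. Then $\fz(X_0)=\ft\oplus\fb$.

Suppose that $\fb=0$, so that $\ft$ is a Cartan subalgebra. If
$g=k\exp Y\in K\exp\fs$ centralizes $\ft$, then so does $g^tg=\exp 2Y$, whence
$Y\in\fb=0$. The Cartan subgroup $Z_G(\ft)$ is then compact, contrary to our
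assumption.
\end{proof}

We fix such an $X_0$ and take $H\in\fz(X_0)\cap\fs$. Define a polynomial on $\fp$
by
$$
J(X):=\det\big(-\ad X|_{\fg/\fp}\big).
$$
It is $\Ad(L)$-invariant, so \eqref{eq contract} gives $J(X+Y)=J(X)$ for
$X\in\fl$ and $Y\in\fn$.

We recall the degree formula, see \cite[Ch.~8]{Sp}. Let $\mu:E\to E'$ be a smooth
proper map of oriented manifolds of the same dimension, with $E'$ connected. Then
$\int_E\mu^*\eta=\deg(\mu)\int_{E'}\eta$ for all compactly supported forms $\eta$
of top degree, where $\deg(\mu)$ is the sum of the signs of the Jacobian of $\mu$
over the preimage of any regular value.

\begin{prop}\label{prop degree}
There exists $c>0$ such that for all Schwartz functions $\Phi$ on $\fg$
$$
\int_K\int_\fp\Phi(\Ad(k)X)\,J(X)\,dX\,dk=c\int_\fg\Phi(Z)\,dZ .
$$
\end{prop}

\begin{proof}
Let $E=K\times_{K\cap L}\fp$ and define $\mu:E\to\fg$ by $\mu[k,X]=\Ad(k)X$. This
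map is proper, since $K$ is compact and preserves the norm.

The space $\fq=\{Y+\theta Y\mid Y\in\overline\fn\}$ is stable under $K\cap L$,
and we have $\fk=\fq\oplus(\fk\cap\fl)$ and $\fg=\fq\oplus\fp$. For
$(k,X)\in K\times\fp$ the map
$$
\fg\to E,\qquad Y+Z\mapsto[k\exp Y,X+Z]\qquad(Y\in\fq,\ Z\in\fp)
$$
is a local diffeomorphism at $0$, and its differential identifies $\fg$ with
$T_{[k,X]}E$. Another representative of $[k,X]$ changes this identification by
$\Ad(m)$ for some $m\in K\cap L$. As $\det\Ad(m)=1$, the volume form $dZ$ of
$\fg$ thus defines a volume form $\omega$ on $E$, by which we orient $E$. The
associated measure is the product of an invariant measure on $K/(K\cap L)$ with
Lebesgue measure on the fibers. It is therefore a positive multiple of the image
of $dk\,dX$.

Under the same identification the differential of $\mu$ at $[k,X]$ is
$$
Y+Z\mapsto\Ad(k)\big(Z-[X,Y]\big).
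$$
The map $Y+Z\mapsto Z-[X,Y]$ is the identity on $\fp$ and induces $-\ad X$ on
$\fg/\fp$. Hence $\mu^*dZ=J(X)\,\omega$. The degree formula now gives the
asserted identity for $\Phi\in C_c^\infty(\fg)$, with $c$ a positive multiple of
$\deg(\mu)$. It extends to Schwartz functions by dominated convergence.

It remains to show that $\deg(\mu)>0$. The fiber $\mu^{-1}(X_0)$ contains
$[1,X_0]$. Let $[k,X]$ be any of its points. Then $X=\Ad(k)^{-1}X_0$ lies in
$\fk\cap\fp\subset\fp\cap\theta\fp=\fl$. Thus $H$ belongs to the abelian algebra
$\fz(X)$, and consequently $\fz(X)\subset\fz(H)=\fl$. It follows that $\ad X$ is
invertible on $\overline\fn\simeq\fg/\fp$. As it is also skew-symmetric,
$J(X)>0$. So $X_0$ is a regular value with non-empty preimage, and every point of
the preimage contributes $+1$.
\end{proof}

\section{Horospherical inversion}

In this section we take the Fourier transform of Proposition \ref{prop degree}
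and carry the result over to $G$. For $F\in C_c^\infty(\fg)$,
$f\in C_c^\infty(G)$ and $k\in K$ we define smooth functions on $\fl$ and $L$ by
$$
F_k(X)=\int_\fn F\big(\Ad(k)(X+Y)\big)\,dY,\qquad
f_k(l)=\int_N f(klnk^{-1})\,dn .
$$

\begin{lemma}\label{lemma flat}
There exists a differential operator $D$ on $\fl$ with constant coefficients such
that
$$
F(0)=\int_K(DF_k)(0)\,dk\qquad(F\in C_c^\infty(\fg)).
$$
\end{lemma}

\begin{proof}
Let $\widehat F(Z)=\int_\fg F(X)e^{-iB(X,Z)}\,dX$. This transform commutes with
the action of $K$. Since $\fp$ is the $B$-orthogonal space of $\fn$, Fourier
inversion on $\fg/\fn$ gives
$$
F_k(X)=c_1\int_\fp\widehat F(\Ad(k)Z)\,e^{iB(X,Z)}\,dZ\qquad(X\in\fl)
$$
with a constant $c_1>0$. As $B$ is non-degenerate on $\fl$, there is an operator
$D$ on $\fl$ with constant coefficients such that
$De^{iB(\cdot,Z)}=J(Z)e^{iB(\cdot,Z)}$ for all $Z\in\fl$. The same then holds for
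$Z\in\fp$, since neither side depends on the $\fn$-component of $Z$. By
Proposition \ref{prop degree}
$$
\int_K(DF_k)(0)\,dk=c_1\int_K\int_\fp\widehat F(\Ad(k)Z)J(Z)\,dZ\,dk
=c_1c\int_\fg\widehat F(Z)\,dZ .
$$
The right-hand side is a fixed positive multiple of $F(0)$, and we rescale $D$.
\end{proof}

For $X\in\fl$ let $T_X$ be the restriction of $\int_0^1e^{-s\ad X}\,ds$ to $\fn$,
and put $j(X)=\det T_X$. Note that $j(0)=1$. The next lemma is a standard change
of variables.

\begin{lemma}\label{lemma exp}
Let $X\in\fl$ with $j(X)>0$. Then
$$
\int_\fn f(\exp(X+Y))\,dY=j(X)^{-1}\int_Nf(\exp(X)n)\,dn\qquad(f\in C_c(G)).
$$
\end{lemma}

\begin{proof}
Since $\exp(X+Y)$ and $\exp X$ have the same image in $P/N$, we can write
$\exp(X+Y)=\exp(X)\exp\psi(Y)$ with a smooth map $\psi:\fn\to\fn$. The formula
for the differential of $\exp$ gives $d\psi(0)=T_X$, which preserves each
$\fg_\alpha$. Moreover, $\psi$ commutes with the dilations $\Ad(\exp tH)$,
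because $[H,X]=0$.

Assign the weight $\alpha$ to the linear coordinates on $\fg_\alpha$. Applying
Taylor's formula and letting $t\to-\infty$, we see that the
$\fg_\alpha$-component of $\psi$ is a polynomial all of whose monomials have
weight $\alpha$. As all weights are positive,
$$
\psi(Y)_\alpha=T_XY_\alpha+\big(\text{a polynomial in the $Y_\beta$ with
$\beta<\alpha$}\big).
$$
Hence $\psi$ is a diffeomorphism with constant Jacobian $j(X)$.
\end{proof}

\begin{prop}\label{prop inversion}
There exists $u\in\U(\fl)$ such that
$$
f(1)=\int_K\big(r(u)f_k\big)(1)\,dk\qquad(f\in C_c^\infty(G)).
$$
\end{prop}

\begin{proof}
Let $\Delta\subset\C$ be the closed unit disc and $\fg_\Delta$ the closed set of
matrices in $\fg$ with spectrum in $\Delta$. The principal logarithm is
continuous on the closed set of matrices with spectrum in $\exp\Delta$, and
$\log\exp X=X$ for $X\in\fg_\Delta$. Therefore $\exp:\fg_\Delta\to G$ is proper.

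Choose $\chi\in C^\infty(\fg)$ which is supported in $\fg_\Delta$, equals $1$
near $0$, and depends only on the characteristic polynomial. A bump function of
the coefficients of that polynomial will do. Then $F:=\chi\cdot(f\circ\exp)$
belongs to $C_c^\infty(\fg)$, and $F(0)=f(1)$. By \eqref{eq contract} we have
$\chi(\Ad(k)(X+Y))=\chi(X)$ for $k\in K$, $X\in\fl$ and $Y\in\fn$. Lemma
\ref{lemma exp} thus gives
$$
F_k(X)=j(X)^{-1}f_k(\exp X)
$$
for $X\in\fl$ near $0$. The functional
$h\mapsto D\big(j^{-1}\cdot(h\circ\exp)\big)(0)$ on $C^\infty(L)$ is a linear
combination of derivatives at $1$. It is therefore of the form
$h\mapsto(r(u)h)(1)$ with $u\in\U(\fl)$. Now apply Lemma \ref{lemma flat}.
\end{proof}

We let $G$ act on functions on $G$ and on $G/N$ by left translation. As $L$
normalizes $N$, it acts on $G/N$ from the right, and the two actions commute.

\begin{cor}\label{cor separate}
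For every non-zero $\phi\in L^2(G)$ there exists a bounded $G$-equivariant
operator $S:L^2(G)\to L^2(G/N)$ with $S\phi\neq0$.
\end{cor}

\begin{proof}
For $f\in C_c^\infty(G)$ define $\Rc f\in C_c^\infty(G/N\times K)$ and
$h\in C_c^\infty(G)$ by
$$
\Rc f(gN,k)=\int_Nf(gnk^{-1})\,dn,\qquad
h(x)=\int_Gf(gx)\overline{f(g)}\,dg .
$$
The substitution $g\mapsto gk^{-1}$ yields
$$
h_k(l)=\int_G\Rc f(glN,k)\,\overline{f(gk^{-1})}\,dg
=\int_{G/N}\Rc f(glN,k)\,\overline{\Rc f(gN,k)}\,d(gN).
$$
Proposition \ref{prop inversion}, applied to $h$, therefore reads
\begin{equation}\label{eq Parseval}
\|f\|_{L^2(G)}^2=\la r(u)\Rc f,\Rc f\ra_{L^2(G/N\times K)} .
\end{equation}

Let $\Hc$ be the sum of two copies of $L^2(G/N\times K)$, with $G$ acting on the
variable in $G/N$. The map
$$
I:C_c^\infty(G)\to\Hc,\qquad If=(r(u)\Rc f,\Rc f)
$$
is $G$-equivariant, and $\|f\|\leq\|If\|$ by \eqref{eq Parseval}. Hence
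$If\mapsto f$ is a well-defined contraction. We extend it by continuity to the
closure of the image of $I$, and by zero on the orthogonal complement. The result
is a bounded equivariant operator $Q:\Hc\to L^2(G)$ with dense range. Its adjoint
$Q^*$ is equivariant and injective. An orthonormal basis of $L^2(K)$ exhibits
$\Hc$ as a Hilbert sum of copies of $L^2(G/N)$, and we take for $S$ a component
of $Q^*$ which does not annihilate $\phi$.
\end{proof}

\section{Application of the virial argument}

The right action of $L$ on $G/N$ gives rise to a unitary representation $\pi$ of
$L$ on $L^2(G/N)$, which commutes with $G$:
$$
\pi(l)\phi(gN)=\big|\det\Ad(l)|_\fn\big|^{1/2}\,\phi(glN).
$$
Define $H_\rho\in\fl$ by $B(H_\rho,X)=\frac12\tr(\ad X|_\fn)$ for $X\in\fl$, so
that $\pi(X)=r(X)+B(H_\rho,X)$. Let $\Omega_\fl\in\U(\fl)$ be the Casimir element
of $B|_{\fl\times\fl}$. We recall the usual computation of $\Omega$ on $G/N$.

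\begin{lemma}\label{lemma Casimir}
On $C^\infty(G/N)$ the element $\Omega$ acts as
$\pi(\Omega_\fl)-B(H_\rho,H_\rho)$.
\end{lemma}

\begin{proof}
Since $\Omega$ is given by an $\Ad(G)$-invariant symmetric $2$-tensor, its left
and right actions on $C^\infty(G)$ agree. Let $(E_i)$ be a basis of $\fn$
consisting of eigenvectors of $\ad H$, and $(E_i')$ the $B$-dual basis of
$\overline\fn$. Then $\sum_i[E_i,E_i']=2H_\rho$, as one sees by pairing with
$\fl$. Hence
$$
\Omega=\Omega_\fl+\sum_i(E_iE_i'+E_i'E_i)=\Omega_\fl+2H_\rho+2\sum_iE_i'E_i .
$$
The last sum annihilates right $N$-invariant functions. On the other hand
$\pi(\Omega_\fl)=r(\Omega_\fl+2H_\rho)+B(H_\rho,H_\rho)$.
\end{proof}

\begin{prop}\label{prop virial}
Let $\phi\in L^2(G/N)$ be a smooth vector for $G$ such that
$\Omega\phi\in\C\phi$. Then $\phi=0$.
\end{prop}

\begin{proof}
Suppose that $\phi\neq0$. After replacing $\phi$ by $\pi(\eta)\phi$ for a
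suitable $\eta\in C_c^\infty(L)$, we may assume that $\phi$ also lies in the
space $V$ of smooth vectors for $\pi$. By the Sobolev lemma $\phi$ is a smooth
function, and so by Lemma \ref{lemma Casimir} it is an eigenvector of
$\pi(\Omega_\fl)$. This operator is symmetric on $V$, hence the eigenvalue
$\lambda$ is real. Thus $C:=\pi(\Omega_\fl)-\lambda$ is symmetric on $V$ and
$C\phi=0$.

For $s\in\R$ let $U_s$ be the unitary operator of multiplication by
$e^{is\tau}$. Note that $U_s\to1$ strongly as $s\to0$. By \eqref{eq tau}
$$
U_s^{-1}\pi(\exp X)U_s=e^{isB(H,X)}\pi(\exp X)\qquad(X\in\fl).
$$
Therefore $U_s$ preserves $V$, and $U_s^{-1}\pi(X)U_s=\pi(X)+isB(H,X)$ on $V$.
Since $B(H,H)=1$, we obtain
$$
U_s^{-1}CU_s=C+2is\,\pi(H)-s^2 .
$$
For every $\phi'\in V$ with $C\phi'=0$ it follows that
$$
0=\la CU_s\phi,\phi'\ra=2is\la U_s\pi(H)\phi,\phi'\ra-s^2\la U_s\phi,\phi'\ra .
$$
As $H$ is central in $\fl$, we may take $\phi'=\pi(H)\phi$. Dividing by $s$ and
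letting $s\to0$, we find $\pi(H)\phi=0$. Next we take $\phi'=\phi$, divide by
$s^2$ and let $s\to0$. This gives $\phi=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm Casimir}]
Suppose that $0\neq\phi\in L^2(G)$ satisfies $\Omega\phi=\lambda\phi$ in the
sense of distributions. Left convolution by $C_c^\infty(G)$ commutes with
$\Omega$, so we may assume that $\phi$ is a smooth vector. Let $S$ be as in
Corollary \ref{cor separate}. Then $S\phi$ is a non-zero smooth vector in
$L^2(G/N)$ with $\Omega S\phi=\lambda S\phi$. This contradicts Proposition
\ref{prop virial}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm HC}]
By Schur's lemma in the form due to Segal, an $\Ad(G)$-invariant element of
$\U(\fg)$ acts by a scalar on the smooth vectors of an irreducible unitary
representation, see \cite[Sect.~1.6]{W}. Hence every non-zero smooth vector in an
irreducible subrepresentation of $L^2(G)$ is an eigenfunction of $\Omega$. By
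Theorem \ref{thm Casimir} such a subrepresentation can exist only if $G$ has a
compact Cartan subgroup.
\end{proof}

\end{document}
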